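\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\hX}{\widehat X}
\newcommand{\hT}{\widehat T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equations of tangential and secant varieties]{Set-theoretic defining equations of the tangential and secant varieties of rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tangential variety and the secant variety of a rational homogeneous variety, in any homogeneous embedding, are cut out set-theoretically by explicit cubics and quartics. The only possible exceptions come from three fundamental representations of $E_7$ and $E_8$. The degree bound is sharp for both varieties. For the proof we use the Casimir operator to construct analogues of Cayley's hyperdeterminant and of its gradient on an arbitrary irreducible representation.
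\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$, let $V=V_\lambda$ be a nontrivial irreducible module, and let $X=G/P\subset \PP V$ be the closed orbit. Write $\hX\subset V$ for the cone over $X$ and $\hT_x=\CC x+\g x$ for its tangent space at $x\neq0$. We regard the \emph{tangential variety} and the \emph{secant variety} of $X$ as the cones
\[
\tau=\bigcup_{x\in\hX}\hT_x\quad\subset\quad \sigma=\overline{\{x+y\mid x,y\in\hX\}}.
\]
A theorem of Kostant gives quadratic equations for $X$ by one formula, valid for all $G$ and $\lambda$. The problem we consider is to do the same for $\tau$ and $\sigma$.

Landsberg and Weyman \cite{LWtan} studied $\tau$ for rational homogeneous $X$. They obtained equations when $X$ is Hermitian symmetric, and showed that degree $4r-4$ suffices for an irreducible cominuscule variety of rank $r\ge3$. For Segre varieties they conjectured that degree four suffices. Oeding \cite{Oeding} proved this set-theoretically, using principal minors and Cayley's $2\times2\times2$ hyperdeterminant. Oeding and Raicu \cite{OR} then proved it for the ideal, and for all Segre--Veronese varieties.

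Landsberg and Manivel \cite{LM04} asked whether the ideal of $\sigma$ is always generated by cubics. This holds for Segre--Veronese varieties \cite{Raicu}, but the secant variety of the $D_7$ spinor variety lies on no cubic \cite{LWsec,Manivel}. Local descriptions of $\sigma$ and $\tau$ in the cominuscule case are given in \cite{MM}, and some equations of $\sigma$ for other $G/P$ are constructed in \cite{LO}.

In this paper we show that degree four suffices with no assumption of Hermitian symmetry, and independently of the rank and of the embedding. We need three ingredients to write down the equations.

The first is Kostant's symmetric bilinear map $q:V\times V\to S^2V$, recalled in Section \ref{casimir}, for which $\hX=\{z\mid q(z,z)=0\}$.

The second is the space $\A$ of skew forms $\omega$ on $V$ such that $\omega(x,\hT_x)=0$ for all $x\in\hX$. This is the kernel of the Gaussian map studied in \cite{Kumar}. For each $\omega\in\A$ we give a formula (Lemma \ref{cubic}) for a cubic map $c_\omega:V\to V$ such that
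\begin{equation}\label{comega}
c_\omega(x+y)=\omega(x,y)\,(x-y)\qquad\text{for all }x,y\in\hX .
\end{equation}
We set $\Delta_\omega(z)=\frac12\,\omega(c_\omega(z),z)$, so that $\Delta_\omega(x+y)=\omega(x,y)^2$.

The third is the notion of a face. For a parabolic subalgebra $\mathfrak l\oplus\mathfrak u\subset\g$ with nilradical $\mathfrak u$, we call $F=V^{\mathfrak u}$ a \emph{face} of $V$, and we let $\pi:V\to F$ be the $\mathfrak l$-equivariant projection. We allow $F=V$. A face is an irreducible $\mathfrak l$-module. We regard it as a module for the simple factors of $\mathfrak l$ that act nontrivially, so its weighted Dynkin diagram is obtained from that of $V$ by deleting nodes. If $F$ is the adjoint module of an exceptional simple Lie algebra, we put
\[
C(u)=\ad(u)^3-n(u)\ad(u),\qquad u\in F,
\]
where $n$ is the invariant quadratic form with value $1$ on the coroot of the highest root.

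Our equations in $z\in V$ are the following.
\begin{itemize}
\item[(E1)] The cubics vanishing on $\sigma$. These are the cubics whose first partial derivatives vanish on $X$.
\item[(E2)] The quartics $q(z,c_\omega(z))$, for $\omega\in\A$.
\item[(E3)] The quartics $q_F(\pi z,C(\pi z)w)$, for each exceptional adjoint face $F$ and $w\in F$. Here $q_F$ is Kostant's map for $F$.
\item[(E4)] The quartics $\Delta_\omega(z)$, for $\omega\in\A$.
\end{itemize}
The family (E3) is empty for classical groups. Call a face \emph{sporadic} if it is one of the fundamental modules $(E_7,\varpi_2)$, $(E_8,\varpi_1)$, $(E_8,\varpi_2)$, in Bourbaki's numbering.

\begin{theorem}\label{main}
Suppose that $V$ has no sporadic face. Then, as sets, $\sigma$ is the zero locus of \textup{(E1)--(E3)} and $\tau$ is the zero locus of \textup{(E1)--(E4)}.

For arbitrary $V$ these two zero loci contain $\sigma$ and $\tau$ respectively, and any further point of either lies in a sporadic face.
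\end{theorem}

\begin{remark}
The hypothesis fails only when $G$ has a factor $E_7$ on which $\lambda$ is $\varpi_2$, or a factor $E_8$ on which $\lambda$ is $\varpi_1$ or $\varpi_2+m\varpi_8$ with $m\geq0$. Thus the theorem covers every homogeneous embedding of every flag variety of a group without factors $E_7$ and $E_8$. We do not know whether quartics suffice for the three sporadic modules, and we make no claim about generators of the ideals.

Degree four cannot be lowered. The tangential variety of $\PP^1\times\PP^1\times\PP^1$ is a quartic hypersurface, and the $D_7$ spinor variety is an example for $\sigma$.
\end{remark}

The proof is organized as follows. In Section \ref{casimir} we show that $z\in\sigma$ as soon as $q(z,w)=0$ for one nonzero vector $w$. In Section \ref{hyperdet} we construct $c_\omega$. The equations (E2) say that $w=c_\omega(z)$ is such a vector, unless it is zero. This leaves the points at which every $c_\omega$ vanishes. In Section \ref{faces} we give a criterion for such a point to lie in a proper face. In Section \ref{degenerate} we show that, unless $V$ is sporadic, it lies in a proper face or in $\tau$. The theorem then follows by induction.

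\section{Secant lines and the Casimir operator}\label{casimir}

\subsection{Background and notation}
Let $\xi$ run over an orthonormal basis of $\g$ for the Killing form, together with the operators that act on each $V_\mu$ by the scalars $\sqrt{-1}\,\mu(h_j)$, where the $h_j$ form an orthonormal basis of a Cartan subalgebra. All of these act on tensor products by the Leibniz rule. Put
\[
H=-\sum_\xi\xi\otimes\xi .
\]
On $V_\mu\otimes V_\nu$ this is $(\mu,\nu)$ minus the split Casimir operator. We write $H_{ij}$ for $H$ acting on the factors $i,j$ of a tensor product, and we define
\[
q(a,b)=q_a(b)=H(a\otimes b+b\otimes a).
\]
The map $q$ is equivariant for every $\xi$. We use the following standard facts; see \cite{Lichtenstein} and \cite[\S16.2]{Landsberg} for the second.
\begin{enumerate}
\item For Hermitian metrics invariant under a compact form of $G$, the operator $H$ on $V_\mu\otimes V_\nu$ is positive semidefinite with kernel $V_{\mu+\nu}$. If $\mu=\nu$, the kernel consists of symmetric tensors.
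\item (Kostant) The components of $q(z,z)$ generate the ideal of $X$. In particular $\hT_x=\ker q_x$ for $0\ne x\in\hX$.
\item If $a,b\in V$ are nonzero, then $a\otimes b$ has nonzero projection to $V_{2\lambda}$. This is because $\bigoplus_dV_{d\lambda}$ is a domain, by the Borel--Weil theorem.
\end{enumerate}
Note also that $H(x\otimes y)\in\hT_x\otimes\hT_y$ for $x,y\in\hX$.

\subsection{A criterion for lying on a secant line}
Let $E$ be a direct sum of irreducible modules, and define $H$ and $q$ on $E$ by the same formulas. For $w\in E$ and a symmetric tensor $p\in E\otimes E$, set
\[
J(w,p)=-\sum_\xi\xi w\otimes\xi p-(1\otimes q_w)p\ \in\ E^{\otimes3}.
\]
If $p=q(z,z)=-2\sum\xi z\otimes\xi z$, then $\xi p=2q_z(\xi z)$, and so $J(z,p)=0$. Polarizing gives
\begin{equation}\label{jacobi}
J(a,q(b,c))+J(b,q(c,a))+J(c,q(a,b))=0 .
\end{equation}

\begin{lemma}\label{line}
Let $p$ be a value of $q$, and suppose that $J(w,p)=J(w',p)=0$. For any irreducible summands $A,B$ of $E$, the components of $p$ and of $p'=q(w,w')$ in $A\otimes B$ are linearly dependent.
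\end{lemma}

\begin{proof}
Let $K=H_{13}+H_{14}+H_{23}+H_{24}$ on $E^{\otimes4}$. By hypothesis,
\[
K(p'\otimes p)=-\sum_\xi\big(q_{w'}(\xi w)+q_w(\xi w')\big)\otimes\xi p=(q_{w'}\otimes q_w+q_w\otimes q_{w'})p .
\]
Since $p$ is symmetric, this tensor is fixed by exchanging the factors $1,2$ with the factors $3,4$. The exchange commutes with $K$, so $K$ kills $p'\otimes p-p\otimes p'$. Hence $K$ kills the component $\alpha$ of this tensor in $A\otimes B\otimes A\otimes B$.

By positivity, $H_{13}\alpha=H_{23}\alpha=0$. The first equation makes $\alpha$ symmetric in the factors $1,3$, and then the second gives $H_{12}\alpha=0$. But $\alpha$ lies in the image of the Hermitian operator $H_{12}$, so $\alpha=0$.
\end{proof}

\begin{prop}\label{secant}
Let $z\in V\setminus\hX$ and $W_z=\ker q_z$. There is a quadratic form $\kappa$ on $W_z$ with $q(w,w)=\kappa(w)q(z,z)$, and the following hold.
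\begin{itemize}
\item[(a)] Let $0\neq w\in W_z$. If $\kappa(w)=0$, then $w\in\hX$ and $z\in\hT_w$. Otherwise $z=x+y$ with $x,y\in\hX$ and $x-y\in\CC w$.
\item[(b)] If $\dim W_z\ge2$, then $z\in\tau$.
\item[(c)] Suppose that $z$ lies in a subspace $\Lambda$ of dimension at least $3$, and that $\hX$ contains the zero set of a quadratic form of rank at least $2$ on $\Lambda$. Then $z\in\tau$.
\end{itemize}
\end{prop}

\begin{proof}
If $w\in W_z$, then $J(w,q(z,z))=0$ by \eqref{jacobi}, and Lemma \ref{line} with $E=V$ gives $\kappa$. The first case of (a) follows from Kostant's theorem. In the second, scale $w$ so that $\kappa(w)=-1$ and take $x,y=\frac12(z\pm w)$. For (b), choose a nonzero isotropic vector for $\kappa$.

In (c) the quadratic form is squarefree, so it divides every component of $q$ restricted to $\Lambda$. The orthogonal of $z$ in $\Lambda$ is therefore contained in $W_z$, and (b) applies.
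\end{proof}

\begin{remark}
Equation \eqref{jacobi} is modelled on the Jacobi identity in the Lie superalgebra Koszul dual to the coordinate ring of $X$ \cite{GKR,CP}. For varieties whose quadrics have linear syzygies, statements like Proposition \ref{secant} appear in \cite{Vermeire}.
\end{remark}

\section{Hyperdeterminants on an irreducible module}\label{hyperdet}

\begin{lemma}\label{cubic}
For each $\omega\in\A$ there is a homogeneous cubic map $c_\omega:V\to V$ satisfying \eqref{comega}.
\end{lemma}

\begin{proof}
The operator $K=H_{13}+H_{23}$ preserves $\bigwedge^2V\otimes V$. It is invertible there: a tensor in its kernel is killed by $H_{13}$ and $H_{23}$, hence is totally symmetric, hence is zero. Since $\A$ is a submodule, the map $\Phi\mapsto\Phi\circ K$ preserves $\A\otimes V^*$, and it is bijective on that space.

For $\ell\in V^*$, let $\Phi\in\A\otimes V^*$ be the solution of $\Phi\circ K=\omega\otimes\ell$, and define
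\[
\ell(c_\omega(z))=\Phi\big(z\otimes H(z\otimes z)\big).
\]
If $z=x+y$, then $H(z\otimes z)=H(x\otimes y)+H(y\otimes x)$. We have $\Phi(x\otimes H(x\otimes y))=0$, because $H(x\otimes y)\in\hT_x\otimes V$. Since $H_{13}$ kills $x\otimes y\otimes x$, we also have
\[
\Phi(x\otimes H(y\otimes x))=\Phi(K(x\otimes y\otimes x))=\omega(x,y)\ell(x).
\]
Adding the terms with $x$ and $y$ exchanged gives \eqref{comega}.
\end{proof}

For $\PP^1\times\PP^1\times\PP^1$, the space $\A$ is spanned by the invariant symplectic form. Up to scalars, $\Delta_\omega$ is then Cayley's hyperdeterminant and $c_\omega$ is its gradient. In this case, and for the other modules carrying a Freudenthal quartic \cite{LM01}, formula \eqref{comega} is classical.

\begin{prop}\label{vanish}
The polynomials \textup{(E2)} vanish on $\sigma$, and the polynomials \textup{(E4)} vanish on $\tau$. Conversely, suppose that $z$ satisfies \textup{(E2)} and that $c_\omega(z)\neq0$ for some $\omega\in\A$. Then $z\in\sigma$, and $z\in\tau$ if $\Delta_\omega(z)=0$.
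\end{prop}

\begin{proof}
The first claim holds because $q(x+y,x-y)=0$. Note that $c_\omega$ vanishes on $\hX$.

Let $z\in\hT_x$ with $x\neq0$, and suppose that $c=c_\omega(z)\ne0$. Then $z\notin\hX$ and $x,c\in W_z$. By Proposition \ref{secant}(a) and \eqref{comega}, every $w\in W_z$ with $\kappa(w)\neq0$ is proportional to $c$. If $\kappa(c)\ne0$, this fails for $w=c+sx$ with $s$ general. So $\kappa(c)=0$. Then $c\in\hX$ and $z\in\hT_c$, which gives $\Delta_\omega(z)=0$.

For the converse, apply Proposition \ref{secant}(a) to $w=c_\omega(z)$. Either $z\in\tau$, or $z=x+y$. In the latter case $\omega(x,y)\ne0$ by \eqref{comega}, so $\Delta_\omega(z)\ne0$.
\end{proof}

\section{Degenerate points and faces}\label{faces}

We say that $z\in V$ is \emph{degenerate} if it satisfies (E1) and (E3), and $c_\omega(z)=0$ for all $\omega\in\A$. We will repeatedly use the following consequence of (E1) and \eqref{comega}.

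\begin{itemize}
\item[$(*)$] Let $f$ be a homogeneous cubic map on $V$. Suppose that each component of $f(x+y)$, as a function of $x,y\in\hX$, is a sum of terms $\omega(x,y)\,\ell(x-y)$ with $\omega\in\A$ and $\ell\in V^*$. Then $f$ vanishes at every degenerate point.
\end{itemize}

Let $F$ be a face. The variety $X_F=X\cap\PP F$ is the closed orbit in $\PP F$. The projection $\pi$ is a limit of scalar multiples of elements of $G$, so $\pi(\hX)\subset\hX_F$. It follows that $\pi(\hT_x)$ is tangent to $\hX_F$ at $\pi x$ for general $x$, and that $\pi$ maps $\sigma$ into the secant variety of $X_F$.

\begin{lemma}\label{inherit}
The polynomials \textup{(E3)} vanish on $\sigma$. A degenerate point of $V$ that lies in a face $F$ is a degenerate point of $F$.
\end{lemma}

\begin{proof}
For the first claim we may assume that $V=F$ is an adjoint module. Let $e,h,f$ be the $\mathfrak{sl}_2$-triple of the highest root. A general pair of points of $X$ is conjugate to $([e],[f])$, so a general point of $\sigma$ is conjugate to a multiple of $h$ (compare \cite{KOY}). The eigenvalues of $\ad(h)$ are $0,\pm1,\pm2$, and the image of $C(h)$ is spanned by $e$ and $f$. Since $h\in\hT_e\cap\hT_f$, we get $q(h,C(h)w)=0$.

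For the second claim, the equations (E1) and (E3) of $F$, composed with $\pi$, are equations of the same kind for $V$. If $\omega$ lies in the space $\A$ of $F$, then $\pi^*\omega$ lies in that of $V$. By \eqref{comega}, the cubic maps $\pi\circ c_{\pi^*\omega}$ and $c_\omega\circ\pi$ agree on $\sigma$, and hence wherever (E1) holds.
\end{proof}

From now on we assume, as we may, that $\g$ acts faithfully on $V$.

Suppose that a bilinear map $\phi$ on $V$ satisfies $\phi(x,\hT_x)=0$ for all $x\in\hX$. Differentiating $\phi(x,x)=0$ shows that $\phi(\hT_x,x)=0$ as well. So the components of
\[
\phi^-(a,b)=\phi(a,b)-\phi(b,a)
\]
lie in $\A$. We call such a map \emph{admissible} if it takes values in an irreducible module $V_\mu$ with $\mu\neq0$, and $x\otimes\phi(x,y)\in V_{\lambda+\mu}$ for all $x,y\in\hX$.

\begin{lemma}\label{admissible}
Let $z$ be degenerate and let $\phi$ be admissible. If $\phi(z,z)\ne0$, then $z$ lies in a proper face.
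\end{lemma}

\begin{proof}
For $x,y\in\hX$ we have
\[
(x+y)\otimes\phi(x+y,x+y)=2x\otimes\phi(x,y)+2y\otimes\phi(y,x)-(x-y)\otimes\phi^-(x,y).
\]
The first two terms on the right are killed by $H$. So $(*)$ gives $H(z\otimes a)=0$, where $a=\phi(z,z)$.

Scale $z$ and $a$ to unit length. Choose the orthonormal basis $\xi_i$ of $\g$ to act by Hermitian operators, and put $h=\sum\langle\xi_ia,a\rangle\xi_i$. After acting by the compact form, we may assume that $h$ lies in the dominant chamber. Let $h_\lambda$ correspond to $\lambda$ under the Killing form. Then
\[
(\lambda,\mu)=\sum_i\langle\xi_iz,z\rangle\langle\xi_ia,a\rangle=\langle hz,z\rangle\le\lambda(h)=\langle h_\lambda a,a\rangle\le(\lambda,\mu).
\]
So $z$ lies in the top eigenspace of $h$, and it is killed by the nilradical of the parabolic subalgebra defined by $h$. Since $V$ is faithful, $(\lambda,\mu)>0$. Hence $h\ne0$ and the face is proper.
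\end{proof}

\section{Degenerate points outside the proper faces}\label{degenerate}

The aim of this section is the following proposition, which is the last ingredient of Theorem \ref{main}.

\begin{prop}\label{key}
Suppose that $V$ is not itself one of the three sporadic modules. Then a degenerate point that lies in no proper face lies in $\tau$.
\end{prop}

Throughout the section $z$ is a degenerate point that lies in no proper face. In particular $z\notin\hX$, and $\phi(z,z)=0$ for every admissible $\phi$. We treat in turn non-fundamental weights, end nodes of the Dynkin diagram, and interior nodes.

\subsection{Non-fundamental weights}

\begin{lemma}\label{nonfund}
If $\lambda=\mu+\nu$ with $\mu,\nu$ nonzero and dominant, then $z\in\tau$.
\end{lemma}

\begin{proof}
View $V$ as the kernel of $H$ on $A\otimes B$, where $A=V_\mu$ and $B=V_\nu$. Every point of $\hX$ has the form $a\otimes b$ with $a\in\hX_A$ and $b\in\hX_B$. Conversely, such a tensor lies in $\hX$ if it lies in $V$. Indeed, its tensor square is killed by $H_{13}+H_{14}+H_{23}+H_{24}$, which restricts to $H$ on $V\otimes V$.

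Write $z=\sum_{i=1}^ra_i\otimes b_i$ with $r$ minimal, and let $A_0$ and $B_0$ be the spans of the $a_i$ and of the $b_i$. The $3\times3$ minors belong to (E1), so $r\le2$. Let $M$ be the symmetric bilinear form of a quadric containing $X_B$, and let $\ell\in A^*$. The map
\[
\phi(a\otimes b,a'\otimes b')=\ell(a')M(b,b')\,a
\]
restricts to an admissible map on $V$. Hence $\sum_{i,j}\ell(a_j)M(b_i,b_j)a_i=0$ for all $\ell$ and $M$, which means that $B_0\subset\hX_B$. Likewise $A_0\subset\hX_A$. Since $z\notin\hX$, we have $r=2$.

Change bases so that $z=a_1\otimes b_2-a_2\otimes b_1$. For $s\in\CC^2$ put $a_s=s_1a_1+s_2a_2$ and $b_s=s_1b_1+s_2b_2$. For $s,t\in\CC^2$, the tensor $a_s\otimes b_t-a_t\otimes b_s$ is a multiple of $z$, so it is killed by $H$. Therefore the vectors $u=a_s+b_s$ and $u'=a_t-b_t$ of $E=A\oplus B$ satisfy $q(u,u')=0$. By \eqref{jacobi} we have $J(u',q(u,u))=0$. Lemma \ref{line} now shows that $H(a_s\otimes b_s)$ and $H(a_t\otimes b_t)$ are linearly dependent.

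The tensors $a_s\otimes b_s$ and $z$ span $A_0\otimes B_0$, so $H$ has rank at most one on this space. Thus $\Lambda=V\cap(A_0\otimes B_0)$ has dimension at least $3$. The $2\times2$ determinant has rank at least $2$ on $\Lambda$, and its zero set lies in $\hX$. Apply Proposition \ref{secant}(c).
\end{proof}

\subsection{End nodes}

\begin{lemma}\label{ends}
If $X$ is a cominuscule variety in its minimal embedding, or $V$ is an exceptional adjoint module, or $V$ is the $26$-dimensional module of $F_4$, then $z\in\tau$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $X$ is cominuscule. We use only $(*)$ and the fact that $z\notin\hX$. These depend only on the embedded variety, so we may choose $G$ such that $\hT_x/\CC x$ is irreducible under the stabilizer of $[x]$. The tensors $x\otimes t-t\otimes x$ with $x\in\hX$ and $t\in\hT_x$ then span an irreducible $G$-module, on which $H$ acts by a scalar $c$. So for $\ell\in V^*$ we can write
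\[
(\ell\otimes1)H(a\otimes b-b\otimes a)=c\big(\ell(a)b-\ell(b)a\big)+\omega(a,b),
\]
where the components of $\omega$ lie in $\A$. Put $p_\ell(u)=(\ell\otimes1)q(u,u)$, and let $u=x+y$. Since $(\ell\otimes1)H(y\otimes x)\in\hT_x$, we have
\begin{align*}
q(x,p_\ell(u))&=2q\big(x,(\ell\otimes1)H(x\otimes y-y\otimes x)\big)\\
&=2c\,\ell(x)q(x,y)+2q(x,\omega(x,y)).
\end{align*}
Adding the same formula with $x$ and $y$ exchanged gives
\[
q(u,p_\ell(u))-c\,\ell(u)q(u,u)=2q(x-y,\omega(x,y)).
\]
By $(*)$, $p_\ell(z)-c\,\ell(z)z\in W_z$ for every $\ell$. So $\dim W_z+1$ is at least the rank of the symmetric tensor $q(z,z)$. A nonzero symmetric tensor of rank at most $2$ has the form $a\otimes b+b\otimes a$, so it has nonzero projection to $V_{2\lambda}$ and is not in the image of $H$. Hence $\dim W_z\geq2$, and Proposition \ref{secant}(b) applies.

\textbf{Case 2:} $V=\g$ is exceptional. By (E3), the image of $C(z)$ lies in $W_z$. The operator $C(z)$ is skew for the Killing form, so if it is nonzero then $\dim W_z\ge2$ and $z\in\tau$. We show that it cannot vanish.

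If $C(z)=0$ and $n(z)=0$, then $\ad(z)^3=0$. The Jacobson--Morozov grading of $z$ then has top degree $2$, so $z$ is killed by the part of positive degree and lies in a proper face. If $C(z)=0$ and $n(z)\neq0$, scale so that $n(z)=1$. Then $\ad(z)$ is diagonalizable with eigenvalues $0,\pm1$, so $z$ is conjugate to a minuscule coweight. There are none for $G_2$, $F_4$ and $E_8$. For $E_6$ and $E_7$ they have $n=\frac23$ and $n=\frac34$ respectively.

\textbf{Case 3:} $V$ is the traceless part of the Albert algebra, and $\hX$ is its set of elements of rank at most one. The determinant belongs to (E1), so $z$ has rank two. Some $E_6$-translate of the $2\times2$ block therefore contains $z$. In this $10$-dimensional space the elements of rank at most one form a nondegenerate quadric. Intersect with $V$ and apply Proposition \ref{secant}(c).
\end{proof}

\subsection{Interior nodes}
Let $G$ be simple, and let $\lambda$ be the fundamental weight of a node that is not an end of the diagram. There is a chain of nodes $1,\dots,k$, with $k\ge2$, that starts at an end and stops at the given node, such that each node $i<k$ is joined only to its neighbors in the chain, and by simple bonds.

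Let $V'$ be the fundamental module of node $1$, and write $X',H',q',J'$ for the objects attached to it. Let $v_1$ be its highest weight vector, and let $v_{i+1}$ be the image of $v_i$ under the $i$th lowering operator. Then $v_1\wedge\dots\wedge v_k$ is a highest weight vector of weight $\lambda$, so $V\subset\bigwedge^kV'$. These embeddings are also used in \cite{LO}.

Each nonzero $x\in\hX$ is decomposable, and we let $U_x\subset V'$ be the corresponding $k$-plane. The span of the $v_i$ is the standard module of the subgroup $SL_k$ of the nodes $i<k$. It follows that $U_x\subset\hX'$, and that $x\otimes u$ lies in the highest component of $V\otimes V'$ for $u\in U_x$. It also follows that $\bigwedge^2U_x$ lies in the irreducible module $V''\subset\bigwedge^2V'$ generated by $v_1\wedge v_2$. In particular, a bilinear map $\phi:V\times V\to V'$ is admissible if $\phi(x,V)\subset U_x$ and $\phi(x,\hT_x)=0$.

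We view a bivector as a map $V'^*\to V'$, by $(a\wedge b)\alpha=\alpha(a)b-\alpha(b)a$, and a quadric $M$ containing $X'$ as a map $V'\to V'^*$. We claim that every contraction $\zeta$ of $z$ with a decomposable $(k-2)$-form satisfies
\begin{equation}\label{zeta}
(\zeta M)^2\zeta=\tfrac14\tr\big((\zeta M)^2\big)\,\zeta .
\end{equation}
This identity is cubic, so it suffices to check it for the contractions of $x+y$. These have the form $\zeta=\zeta_1+\zeta_2$, with $\zeta_i$ decomposable and $\zeta_iM\zeta_i=0$. The left side is then $\zeta_1M\zeta_2M\zeta_1+\zeta_2M\zeta_1M\zeta_2$. The claim follows because $\zeta_iS\zeta_i=\frac12\tr(\zeta_iS)\zeta_i$ for every skew form $S$.

\begin{lemma}\label{decomposable}
The $k$-vector $z$ is not decomposable, and $k=2$.
\end{lemma}

\begin{proof}
Suppose that $z$ is decomposable, with $k$-plane $U$. Every decomposable $\zeta\in\bigwedge^2U$ is a contraction of $z$ as above, so it lies in $V''$ and satisfies \eqref{zeta}. On the plane of $\zeta$ the operator $N=\zeta M$ is traceless, so $N^2=\frac12\tr(N^2)$. Together with \eqref{zeta} this gives $N^2=0$. Thus $M$ is degenerate on every plane in $U$, and $M|_U$ has rank at most one. A linear space of quadrics of rank at most one has dimension at most one. So there is a nonzero $u\in U$ with $q'(u,U)=0$. In particular $u\in\hX'$.

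Let $c$ be the scalar by which $H'$ acts on $V''$. For $t\in U$ we have
\[
2H'(u\otimes t)=H'(u\otimes t-t\otimes u)=c\,(u\otimes t-t\otimes u).
\]
For $\ell\in V'^*$ with $\ell(u)=0$, put $\eta_\ell=\sum\ell(\xi u)\xi\in\g$. Contracting the first factor with $\ell$ gives $2\eta_\ell t=c\,\ell(t)u$. Hence $\eta_\ell z=0$. The $\eta_\ell$ fill the orthogonal complement of the stabilizer of $[u]$ in $\g$, which is the nilradical of that stabilizer. So $z$ lies in a proper face, contrary to assumption.

Now suppose that $k\ge3$. For $\Psi\in\bigwedge^{k+2}V'^*$ and $\Theta\in\bigwedge^{k-3}V'^*$, let $\phi(a,b)\in V'$ be the contraction of $a$ with $\Theta\wedge\iota_b\Psi$. Clearly $\phi(x,b)\in U_x$. If $t\in\hT_x$, then $t\wedge\bigwedge^2U_x=0$, so the $2$-form $\iota_t\Psi$ vanishes on $U_x$ and $\phi(x,t)=0$. Thus $\phi$ is admissible. It follows that the contraction of $z$ with $\iota_z\Psi$ is zero for all $\Psi\in\bigwedge^{k+2}V'^*$. By a theorem of Eastwood and Michor \cite[Theorem 1(5)]{EM}, a $k$-vector with this property is decomposable. This is a contradiction.
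\end{proof}

\begin{lemma}\label{lines}
If $k=2$, then $z\in\tau$.
\end{lemma}

\begin{proof}
The $6\times6$ Pfaffians belong to (E1). So by Lemma \ref{decomposable}, the image $U$ of $z:V'^*\to V'$ has dimension $4$.

\textbf{Claim 1:} The quadrics containing $X'$ restrict on $U$ to multiples of a single one.

For $a,b,c\in V'$ set
\[
R(a\wedge b,c)=\tfrac12\big(J'(a,q'(b,c))-J'(b,q'(a,c))\big).
\]
If $q'(a,b)=0$, then \eqref{jacobi} gives
\begin{equation}\label{R}
R(a\wedge b,c)=J'(a,q'(b,c))=-J'(b,q'(a,c)).
\end{equation}
For $x=x_1\wedge x_2\in\hX$, it follows that $R(x,\cdot)$ vanishes on the tangent spaces of $\hX'$ at $x_1$ and $x_2$. For $t\in\hT_x$, the image of the bivector $t$ lies in the sum of these two spaces. So for $\beta\in V'^*$, the bilinear map $\psi_\beta(a,b)=R(a,b\beta)$ on $V$ satisfies $\psi_\beta(x,\hT_x)=0$, and hence also $\psi_\beta(\hT_x,x)=0$.

Given a linear form $\chi$ on $V'^{\otimes3}$, define $\phi:V\times V\to V'$ by $\beta(\phi(a,b))=\chi(\psi_\beta(b,a))$. Then $\phi(x,\hT_x)=0$. Also $\phi(x,V)\subset U_x$, because $x\beta=0$ when $\beta$ vanishes on $U_x$. So $\phi$ is admissible, and we conclude that $\psi_\beta(z,z)=0$ for all $\beta$.

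Write $a(\alpha,\beta)=\beta(a\alpha)$. For $x\in\hX$ we have $x\alpha\wedge x\beta=x(\alpha,\beta)\,x$. So for $a=x+y$, equation \eqref{R} gives
\begin{align*}
J'\big(a\alpha,q'(a\beta,a\beta)\big)&=2x(\alpha,\beta)\,\psi_\beta(x,y)+2y(\alpha,\beta)\,\psi_\beta(y,x)\\
&=a(\alpha,\beta)\,\psi_\beta(a,a)+(x-y)(\alpha,\beta)\,\psi^-_\beta(x,y).
\end{align*}
By $(*)$, $J'(u,q'(u',u'))=0$ for all $u,u'\in U$. By Lemma \ref{line}, the values of $q'$ on $U$ span at most a line. This proves the claim.

\textbf{Claim 2:} Let $Y\subset\PP(\bigwedge^2V')$ be the Fano scheme of lines on $X'$. Then $z$ lies in the affine tangent space $\hT_xY$ at some point $[x]\in Y$.

Let $M$ be a quadric as in Claim 1, and let $N=zM$ on $U$. By \eqref{zeta}, $N^2$ is a scalar. The symplectic form $\{z\alpha,u\}=\alpha(u)$ on $U$ satisfies $\{Nu,u'\}=M(u,u')$. There is a Lagrangian plane $U_0$ on which $N$ is a scalar. Indeed, if $N^2\neq0$, then both eigenspaces are isotropic, because $M$ is symmetric, and we take one of them. If $N^2=0$, then $\operatorname{im}N\subset\ker N=(\operatorname{im}N)^\perp$, and we take a Lagrangian plane between these two spaces.

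The form $M$ vanishes on $U_0$. Let $x_1,x_2$ be a basis of $U_0$. Since $U_0$ is Lagrangian, we can write $z=t_1\wedge x_2+x_1\wedge t_2$ with $t_i\in U$. Then $Nx_i=M(x_i,t_1)x_2-M(x_i,t_2)x_1$. As $N$ is a scalar on $U_0$, we get
\[
M(x_1,t_1)=M(x_2,t_2)=M(x_1,t_2)+M(x_2,t_1)=0 .
\]
So every quadric containing $X'$ vanishes, modulo $\epsilon^2$, on the span of $x_1+\epsilon t_1$ and $x_2+\epsilon t_2$. This proves the claim, with $x=x_1\wedge x_2$.

\textbf{Claim 3:} $z\in\tau$.

The scheme $Y$ is smooth, because the tangent bundle of $X'$ is globally generated. By \cite[Theorem 4.3]{LM03}, $Y=X$ if the root of node $1$ is long, and then we are done. If that root is short, the same theorem says that $Y$ is the union of a dense orbit and its boundary $X$. This happens for $C_n$ and $F_4$.

For $C_n$, $V$ is a hyperplane in $\bigwedge^2V'$, and $\hX$ is its set of decomposable elements. Apply Proposition \ref{secant}(c) to the Pl\"ucker quadric on $V\cap\bigwedge^2U$.

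For $F_4$ we have $\dim V'=26$, $\dim X=20$ and $\bigwedge^2V'=V\oplus\g$. Let $\mathrm{pr}$ be the projection to $\g$. Let $e$ be a highest root vector, and let $\mathfrak l\oplus\mathfrak u$ be the stabilizer of $[e]$, which has codimension $15$. The face $F'=(V')^{\mathfrak u}$ is the standard module of $\mathfrak{sp}_6$, so $F'\subset\hX'$. The reducible $\mathfrak l$-module $\bigwedge^2F'$ lies in $V^{\mathfrak u}\oplus\CC e$. Hence $\mathrm{pr}$ restricts to a nonzero multiple of the symplectic form on $F'$, with values in $\CC e$. The non-isotropic planes in $F'$ therefore lie in the dense orbit of $Y$, and $\dim Y\le15+8$. Since $\mathrm{pr}$ does not vanish on the dense orbit, the isotropic planes lie in $X$.

Suppose that $[x]\notin X$. We may assume that $x\in\bigwedge^2F'$ and $\mathrm{pr}(x)=e$. Then $z=\eta x+sx$ with $\eta\in\g$ and $s\in\CC$. Since $\mathrm{pr}(z)=0$, the element $\eta$ stabilizes $[e]$. So $z\in V\cap\bigwedge^2F'\subset V^{\mathfrak u}$, contrary to assumption.

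Hence $[x]\in X$. The subspace $\mathrm{pr}(\hT_xY)\subset\g$ is nonzero, as we see by moving $x$ to an isotropic plane in $F'$. It is stable under the parabolic subgroup fixing $[x]$. So it contains the corresponding face of $\g$, which is the standard module of $\mathfrak{sl}_3$. Therefore $\dim(V\cap\hT_xY)\le24-3=\dim\hT_x$, and $z\in V\cap\hT_xY=\hT_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{nonfund} we may assume that $G$ is simple and $\lambda$ is fundamental. Interior nodes are covered by Lemmas \ref{decomposable} and \ref{lines}. The end nodes of the classical diagrams, and the weights $(G_2,\varpi_1)$, $(E_6,\varpi_1)$, $(E_6,\varpi_6)$, $(E_7,\varpi_7)$, give cominuscule varieties, possibly for a larger group. The weights $(G_2,\varpi_2)$, $(F_4,\varpi_1)$, $(E_6,\varpi_2)$, $(E_7,\varpi_1)$, $(E_8,\varpi_8)$ give adjoint modules. These and $(F_4,\varpi_4)$ are covered by Lemma \ref{ends}. The remaining end nodes are the three sporadic ones.
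\end{proof}

\section{Conclusion}

We can now prove Theorem \ref{main}. By Proposition \ref{vanish} and Lemma \ref{inherit}, the polynomials (E1)--(E3) vanish on $\sigma$, and (E4) vanishes on $\tau$.

Conversely, let $z$ satisfy (E1)--(E3). If some $c_\omega(z)$ is nonzero, then Proposition \ref{vanish} shows that $z\in\sigma$, and that $z\in\tau$ when (E4) holds. Otherwise $z$ is degenerate. We may assume that $z\notin\hX$, and we choose a face $F$ of least dimension containing $z$. By Lemma \ref{inherit}, $z$ is a degenerate point of $F$. A face of $F$ is a face of $V$, so $z$ lies in no proper face of $F$. By Proposition \ref{key}, either $F$ is sporadic, or $z$ lies in the tangential variety of $X_F$, which is contained in $\tau$. This proves the theorem. \qed

The proof also recovers the two summands of a point of $\sigma\setminus\tau$. If $V$ has no sporadic face, such a point $z$ has $\Delta_\omega(z)\neq0$ for some $\omega\in\A$. By \eqref{comega}, its unique decomposition $z=x+y$ is given by
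\[
x,\,y=\frac12\left(z\pm\frac{c_\omega(z)}{\sqrt{\Delta_\omega(z)}}\right).
\]

\begin{thebibliography}{99}

\bibitem{CP} M. Cederwall and J. Palmkvist, \emph{Superalgebras, constraints and partition functions}, J. High Energy Phys. (2015), no.~8, 036.

\bibitem{EM} M. G. Eastwood and P. W. Michor, \emph{Some remarks on the Pl\"ucker relations}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{63} (2000), 85--88; arXiv:math/9905090.

\bibitem{GKR} A. L. Gorodentsev, A. S. Khoroshkin, and A. N. Rudakov, \emph{On syzygies of highest weight orbits}, arXiv:math/0602316.

\bibitem{KOY} H. Kaji, M. Ohno, and O. Yasukura, \emph{Adjoint varieties and their secant varieties}, Indag. Math. (N.S.) \textbf{10} (1999), 45--57.

\bibitem{Kumar} S. Kumar, \emph{Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties}, Amer. J. Math. \textbf{114} (1992), 1201--1220.

\bibitem{Landsberg} J. M. Landsberg, \emph{Tensors: geometry and applications}, Graduate Studies in Mathematics, vol.~128, Amer. Math. Soc., 2012.

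\bibitem{LM01} J. M. Landsberg and L. Manivel, \emph{The projective geometry of Freudenthal's magic square}, J. Algebra \textbf{239} (2001), 477--512.

\bibitem{LM03} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003), 65--100.

\bibitem{LM04} J. M. Landsberg and L. Manivel, \emph{On the ideals of secant varieties of Segre varieties}, Found. Comput. Math. \textbf{4} (2004), 397--422.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. (4) \textbf{192} (2013), 569--606.

\bibitem{LWtan} J. M. Landsberg and J. Weyman, \emph{On tangential varieties of rational homogeneous varieties}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 513--530.

\bibitem{LWsec} J. M. Landsberg and J. Weyman, \emph{On secant varieties of compact Hermitian symmetric spaces}, J. Pure Appl. Algebra \textbf{213} (2009), 2075--2086.

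\bibitem{Lichtenstein} W. Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.

\bibitem{Manivel} L. Manivel, \emph{On spinor varieties and their secants}, SIGMA \textbf{5} (2009), 078.

\bibitem{MM} L. Manivel and M. Micha{\l}ek, \emph{Secants of minuscule and cominuscule minimal orbits}, Linear Algebra Appl. \textbf{481} (2015), 288--312.

\bibitem{Oeding} L. Oeding, \emph{Set-theoretic defining equations of the tangential variety of the Segre variety}, J. Pure Appl. Algebra \textbf{215} (2011), 1516--1527.

\bibitem{OR} L. Oeding and C. Raicu, \emph{Tangential varieties of Segre--Veronese varieties}, Collect. Math. \textbf{65} (2014), 303--330.

\bibitem{Raicu} C. Raicu, \emph{Secant varieties of Segre--Veronese varieties}, Algebra Number Theory \textbf{6} (2012), 1817--1868.

\bibitem{Vermeire} P. Vermeire, \emph{Some results on secant varieties leading to a geometric flip construction}, Compositio Math. \textbf{125} (2001), 263--282.

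\end{thebibliography}

\end{document}
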